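\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{axiom}{Axiom}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Why Average a Model's Errors?\\ A Short Proof of the Representation of Restrictiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the representation theorem behind the restrictiveness measure of Fudenberg, Gao, and Liang. Comparing two models at rational error ratios shows that approximation error is a weighted average of discrepancies, and gives a formula for the weight. Exchanging a set with its translate shows that symmetry makes the average uniform. The theorem as printed needs corrections, which we justify by counterexamples. We prove the corrected theorem for every $\sigma$-finite prior, and show that its axioms are necessary as well as sufficient.
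\end{abstract}

\section{Introduction}

Why should the flexibility of a model be judged by its average error on synthetic data, and not by some other summary of its errors? \citet{FGL}, henceforth FGL, answer this question in their Proposition 1. It says that four axioms characterize weighted averages of the model's discrepancy from the data, and that a fifth makes the average uniform. This paper gives a simpler proof.\footnote{Wording and numbering refer to FGL's arXiv text. Their Proposition 2, on estimating completeness, is a separate result that we do not discuss.}

\smallskip
\textbf{Part 1: Weighted Averages.} FGL write approximation error as the integral of a density. They then identify the density by ranking models on one-point sets, representing the ranking by a monotone function, and proving that this function is linear. We replace those three steps with one inequality: wherever one model errs at most $q$ times as much as another, its density is at most $q$ times as large. The weight can then be read off from two fixed models.

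\smallskip
\textbf{Part 2: Uniform Weights.} FGL obtain uniformity by exchanging two points, which is informative only when points have positive probability. We exchange a set with its translate, which also works on a continuum.

\medskip
The printed proposition is false if read literally, so what we prove is a corrected statement. Monotonicity must compare errors across discrepancy functions, which is how FGL's proof uses it. Symmetry should be required only for bijections that preserve volume. And the constant in the uniform representation may be zero, and depends on the eligible set unless the prior is uniform. Section \ref{sec:discussion} shows that each correction is needed. They lose no cases: our axioms hold for every approximation error that has the representation FGL assert.

\section{Example}

A small example contains the main idea. Let a prediction rule be a number $f\in[0,1]$, with a uniform prior, and measure discrepancy by distance. The models $G=\{0\}$ and $H=\{1\}$ miss $f$ by $f$ and $1-f$. Suppose their approximation errors on any set are the averages over that set of densities $h_G$ and $h_H$. We want a single weight $c$ with $h_G=cf$ and $h_H=c(1-f)$.

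Looking at one $f$ at a time does not help, because points have probability zero. But on all of $[0,2/3]$, model $G$ errs at most twice as much as $H$, and on all of $[2/3,1]$ it errs at least twice as much. If approximation error respects such comparisons, then $h_G\le 2h_H$ almost everywhere on the first interval and $h_G\ge 2h_H$ on the second. Repeating this with every positive rational in place of $2$ gives $(1-f)h_G=fh_H$ almost everywhere. So $c=h_G+h_H$ works.

\section{Framework}

\subsection{Setup}

The set $\Omega$ of prediction rules (FGL's $\overline{\mathcal F}$) is a compact Euclidean set with at least two points. We identify its affine hull with $\R^n$, and write $\lambda$ for Lebesgue measure, or for counting measure if $\Omega$ is finite. The prior $\mu$ is a $\sigma$-finite measure on the Lebesgue subsets of $\Omega$. A measurable set $F$ is \emph{eligible} if $0<\mu(F)<\infty$, so that the conditional distribution $\mu_F$ is defined.\footnote{FGL introduce eligible sets as compact, but their Linearity axiom and their proof use measurable sets.}

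A \emph{model} is a nonempty compact set $G\subseteq\Omega$. A \emph{discrepancy} is a bounded function $d:\Omega^2\to\R_+$ that vanishes exactly on the diagonal and is continuous $\lambda$-almost everywhere in each argument. The \emph{profile} of the pair $(G,d)$ is the function
\[
f\mapsto d(G,f):=\inf_{g\in G}d(g,f).
\]
We consider only pairs with measurable profiles, since otherwise there is no average to speak of. An \emph{approximation error} assigns a real number $e(G,F,d)$ to each such pair and each eligible $F$. The restrictiveness of $G$ is its approximation error divided by that of a baseline rule.

\subsection{Relationship to the Literature}

The axioms and the representation are FGL's, and so is the idea of obtaining a density from the Radon--Nikodym theorem. Their measure replaces the exact fit in \citet{Selten} with approximate fit. \citet{EN} adapt the axioms to a finite environment to characterize empirical Rademacher complexity, and \citet{FGY} extend the measure to continuum domains and prediction procedures. We know of no other proof of the representation for general priors.

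Our remaining tools are classical. Comparing densities along a countable set of values is a standard device, familiar for instance from the representation of local functionals \citep{BDM}. The double integral that ends our proof is the usual argument for uniqueness of Haar measure \citep{Weil,Halmos}. Our contribution is to use these tools in place of the analysis of one-point sets, and to determine which statement is true.

\section{Axiomatic Foundation}

Each axiom applies to all models, discrepancies, and eligible sets. The first fixes the sign of approximation error.

\begin{axiom}[Nonnegativity]\label{ax:N}
$e(G,F,d)\ge0$.
\end{axiom}

The second says that a lower profile cannot give a higher error. FGL print the case $d=d'$.

\begin{axiom}[Monotonicity]\label{ax:M}
If $d(G,f)\le d'(H,f)$ for all $f\in F$, then $e(G,F,d)\le e(H,F,d')$.
\end{axiom}

The third concerns units. We list its part (b) for comparison with FGL, but it follows from Axiom \ref{ax:M} and our main proof does not use it.

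\begin{axiom}[Homogeneity]\label{ax:H}
Let $\alpha>0$. (a) $e(G,F,\alpha d)=\alpha e(G,F,d)$. (b) If $d(G,f)=\alpha d(H,f)$ for all $f\in F$, then $e(G,F,d)=e(H,F,\alpha d)$.
\end{axiom}

The fourth is consistency with conditioning.\footnote{FGL's displayed axiom partitions the model, and their displayed representations take the infimum over the eligible set. Their surrounding text and proof show that these are slips of notation.}

\begin{axiom}[Linearity]\label{ax:L}
If $F$ is the disjoint union of measurable sets $F_1,F_2,\dots$, then
\[
\mu(F)\,e(G,F,d)=\sum_{i:\,\mu(F_i)>0}\mu(F_i)\,e(G,F_i,d).
\]
\end{axiom}

The last says that rearranging a profile does not matter. FGL require this for all bijections, so our version asks for less.

\begin{axiom}[Symmetry]\label{ax:S}
If $\tau:F\to F$ is a bimeasurable bijection that preserves $\lambda$, and $d(G,f)=d(H,\tau(f))$ for all $f\in F$, then $e(G,F,d)=e(H,F,d)$.
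\end{axiom}

\begin{proposition}\label{prop:main}
(a) Axioms \ref{ax:N}--\ref{ax:L} hold if and only if there is a measurable $c:\Omega\to\R_+$, $\mu$-integrable on every eligible set, such that
\begin{equation}\label{eq:weighted}
e(G,F,d)=\E_{f\sim\mu_F}\big[c(f)\,d(G,f)\big]\qquad\text{for all }G,F,d.
\end{equation}
(b) Suppose $\lambda(\Omega)>0$. Axioms \ref{ax:N}--\ref{ax:S} hold if and only if there is a constant $k\ge0$ such that $c\,d\mu=k\,d\lambda$ in \eqref{eq:weighted}, so that
\begin{equation}\label{eq:uniform}
e(G,F,d)=\frac{k}{\mu(F)}\int_F d(G,f)\,d\lambda(f)\qquad\text{for all }G,F,d.
\end{equation}
\end{proposition}

The proof is in Appendix \ref{app:main}. The constant $k$ is positive unless $e$ is identically zero. When $\mu=\lambda$, equation \eqref{eq:uniform} is FGL's formula $e=k\,\E_{\lambda_F}[d(G,f)]$. For other priors the factor in front of the uniform average is $k\lambda(F)/\mu(F)$. It cancels on division by the baseline's error, so whenever that error is positive the axioms deliver exactly FGL's restrictiveness measure.

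\subsection{Discussion}\label{sec:discussion}

\paragraph{Why correct the statement?} FGL claim \eqref{eq:weighted} with Axiom \ref{ax:M} restricted to $d=d'$. Under Symmetry for all bijections, they claim that $e$ is one positive constant times the uniform average. Neither claim holds.

\begin{proposition}\label{prop:limits}
(a) If Axiom \ref{ax:M} is imposed only for $d=d'$, the five axioms do not imply \eqref{eq:weighted}, even with a weight that depends on $d$.

(b) If $\Omega$ is infinite and $\lambda(\Omega)>0$, then Axioms \ref{ax:N}--\ref{ax:L} and Symmetry for all bijections hold only for $e\equiv0$.

(c) If $\Omega$ is finite, these same axioms allow the factor in front of the uniform average to vary with $F$.
\end{proposition}

Appendix \ref{app:limits} gives the proof. The first claim fails at two places in FGL's argument. It evaluates a density at individual points, although densities are determined only almost everywhere. It also takes the monotone function that represents the ranking of models to be the same for every $d$.\footnote{If $\mu$ is concentrated on a countable set and the weight may depend on $d$, the printed axioms do suffice, essentially by FGL's argument. At an atom $f$, Axiom \ref{ax:H} makes $e(G,\{f\},d)/d(G,f)$ the same for all $G$ with $d(G,f)>0$, and gives $e=2e=0$ when $d(G,f)=0$. Axiom \ref{ax:L} then sums over atoms.} Axiom \ref{ax:M} states this second assumption openly, and Proposition \ref{prop:main} shows that the first is unnecessary.

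\paragraph{How strong is the amended axiom?} It is implied by \eqref{eq:weighted}, so any valid repair of the theorem must entail it. One can also start from less: it is enough to add that equal profiles give equal errors.

\begin{proposition}\label{prop:weak}
Proposition \ref{prop:main} remains true if Axiom \ref{ax:M} is imposed only for $d=d'$, together with
\begin{equation}\label{eq:equal}
d(G,\cdot)=d'(H,\cdot)\text{ on }F\quad\Longrightarrow\quad e(G,F,d)=e(H,F,d').
\end{equation}
\end{proposition}

Condition \eqref{eq:equal} is Axiom \ref{ax:H}(b) with an arbitrary discrepancy in place of $\alpha d$. The proof, in Appendix \ref{app:weak}, is a variant of the same comparison at rational ratios.

\paragraph{What is simpler?} The proof of part (a) needs no one-point sets, no ranking of models, no functional equation, and no models with prescribed errors. It also exhibits the weight, in \eqref{eq:c}. On a finite space, the proof of part (b) is the exchange of two points, as in FGL. On a continuum it is a few lines longer than their argument, which does not cover that case.

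\section{Conclusion}

Consistency with conditioning gives each model an error density. Monotonicity and homogeneity force the densities of any two models to have the same ratio as their discrepancies, and this is the representation theorem. Symmetry under volume-preserving rearrangements then selects the uniform average used to define restrictiveness.

\appendix

\section{Proof of Proposition \ref{prop:main}}\label{app:main}

We use two textbook results \citep{Halmos}. The Radon--Nikodym theorem says that a finite measure vanishing on the null sets of another finite measure has a finite nonnegative density with respect to it. Tonelli's theorem says that a nonnegative product-measurable function can be integrated against two $\sigma$-finite measures in either order. Below, ``a.e.'' refers to $\mu$.

The ``if'' directions hold because integrals are nonnegative, monotone, homogeneous, countably additive, and unchanged by measure-preserving bijections. We prove the converses.

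\subsection*{Part (a)}

\emph{Densities.} Fix $(G,d)$. By Axioms \ref{ax:N} and \ref{ax:L}, the set function $F\mapsto\mu(F)e(G,F,d)$, taken to be zero on null sets, is a finite measure on each set of finite $\mu$-measure. Partition $\Omega$ into countably many such sets and apply Radon--Nikodym on each. By Axiom \ref{ax:L}, the pieces form a finite function $h\ge0$, the \emph{density} of $(G,d)$, with
\[
\mu(F)\,e(G,F,d)=\int_F h\,d\mu\qquad\text{for every eligible }F.
\]

\emph{Comparison.} Let $(G,d)$ and $(H,d')$ have profiles $u,u'$ and densities $h,h'$, and let $q>0$ be rational. Axioms \ref{ax:M} and \ref{ax:H}(a) give $e(G,F,d)\le q\,e(H,F,d')$ for every eligible $F\subseteq\{u\le qu'\}$. Hence $h\le qh'$ a.e.\ on $\{u\le qu'\}$. Discard these countably many null sets. At a remaining point with $u'>0$, letting $q\downarrow u/u'$ gives $u'h\le uh'$, and this inequality is trivial where $u'=0$. Exchanging the two pairs yields
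\begin{equation}\label{eq:cross}
u'h=uh'\quad\text{a.e.}
\end{equation}

\emph{The weight.} Fix two rules $a\ne b$. Let $h_a,h_b$ be the densities of the models $\{a\},\{b\}$ under Euclidean distance, and put
\begin{equation}\label{eq:c}
c(f)=\frac{h_a(f)+h_b(f)}{|f-a|+|f-b|}.
\end{equation}
The denominator is at least $|a-b|$, so $c$ is integrable on eligible sets. Apply \eqref{eq:cross} with $H=\{a\}$ and with $H=\{b\}$, and add. The result is $h=cu$ a.e., which is \eqref{eq:weighted}. \qed

\subsection*{Part (b)}

Let $d\nu=c\,d\mu$, which is $\sigma$-finite. We must show that $\nu=k\lambda$.

\emph{Invariance.} Let $t\ne0$, and let $A$ and $A+t$ be measurable subsets of $\Omega$. We claim that $\nu(A)=\nu(A+t)$. Splitting $A$ into countably many pieces, we may assume that its diameter is less than $|t|/2$ and that $F=A\cup(A+t)$ has finite $\mu$-measure. If $\mu(F)=0$, both sides vanish. Otherwise, for $s>0$ define the discrepancy
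\[
d_s(g,f)=\begin{cases}0&\text{if }f=g,\\ s&\text{if }0<|f-g|<|t|/2,\\ 1&\text{otherwise.}\end{cases}
\]
It equals $s$ between distinct points in the same half of $F$, and $1$ between the halves. So the map $\tau$ that exchanges $f$ with $f+t$ for each $f\in A$ preserves both $\lambda$ and $d_s$. For any $g\in A$, Axiom \ref{ax:S} applied to the models $\{g\}$ and $\{\tau(g)\}$ gives
\[
\int_F d_s(g,f)\,d\nu(f)=\int_F d_s(\tau(g),f)\,d\nu(f).
\]
Since $\nu(F)<\infty$, letting $s\downarrow0$ leaves $\nu(A+t)=\nu(A)$.

\emph{Uniformity.} If $\Omega$ is finite, all points now have the same $\nu$-measure, and we are done. Otherwise, for Borel $A\subseteq\Omega$, invariance and Tonelli's theorem give
\[
\nu(A)\lambda(\Omega)=\int_{\R^n}\nu\big(A\cap(\Omega-t)\big)\,dt=\int_{\R^n}\nu\big((A+t)\cap\Omega\big)\,dt=\lambda(A)\nu(\Omega),
\]
where $0\cdot\infty=0$. So $\nu=k\lambda$ on Borel sets, with $k=\nu(\Omega)/\lambda(\Omega)$. This extends to Lebesgue sets, each of which lies between two Borel sets of equal $\lambda$-measure. Finally, $k<\infty$ because $\nu$ is $\sigma$-finite. \qed

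\section{Proof of Proposition \ref{prop:limits}}\label{app:limits}

(a) Let $\Omega=[0,1]$, $\mu=\lambda$, and $\rho(g,f)=|g-f|$. Define
\[
e(G,F,d)=\begin{cases}\beta\,\E_{\lambda_F}[\rho(G,f)^2]&\text{if }d=\beta\rho\text{ for some }\beta>0,\\ \E_{\lambda_F}[d(G,f)]&\text{otherwise.}\end{cases}
\]
Axioms \ref{ax:N}, \ref{ax:H}(a), \ref{ax:L}, and \ref{ax:S} are immediate, as is Axiom \ref{ax:M} for $d=d'$.\footnote{If null sets are also to be admitted as eligible, assign them $\sup_{f\in F}d(G,f)$. This satisfies the other axioms and receives no weight in Axiom \ref{ax:L}.} Axiom \ref{ax:H}(b) needs checking only when $d$ is a multiple of $\rho$ and $\alpha\ne1$.

So suppose $\rho(G,\cdot)=\alpha\rho(H,\cdot)$ on $F$. The complement of $G\cup H$ is a countable union of intervals on which both profiles are affine with slopes $\pm1$, and on each interval the equality holds at no more than one point. Thus almost every $f\in F$ lies in $G\cup H$, where one profile vanishes and hence both do. Both errors in Axiom \ref{ax:H}(b) are therefore zero.

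Yet \eqref{eq:weighted} with $d=\rho$ would require $c(f)=f$ a.e.\ for $G=\{0\}$, and $c(f)=1-f$ a.e.\ for $G=\{1\}$.

\smallskip
(b) Proposition \ref{prop:main} gives $\nu=k\lambda$. Suppose $k>0$. By $\sigma$-finiteness and inner regularity, some compact $K\subseteq\Omega$ has $\lambda(K)>0$ and $\mu(K)<\infty$. Intersect $K$ with small closed balls around two points in the support of $\lambda|_K$. This gives compact sets $A,B$ with $0<\lambda(A)<\lambda(B)$, whose diameters are less than some $r$ and whose distance exceeds $r$. Their union is eligible, because $\nu(A)>0$.

Both sets have the cardinality of the continuum, so some bijection $\tau$ of $A\cup B$ exchanges them. The invariance argument of Appendix \ref{app:main}, with $r$ in place of $|t|/2$, now gives $\nu(A)=\nu(B)$, a contradiction. So $e\equiv0$, which does satisfy all the axioms.

\smallskip
(c) Let $\Omega=\{a,b\}$ with $\mu(\{a\})=1$ and $\mu(\{b\})=2$, and define $e$ by \eqref{eq:uniform} with $k=1$. Every bijection preserves counting measure, so all the axioms hold. The factor is $1$ for $F=\{a\}$ and $1/2$ for $F=\{b\}$. \qed

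\section{Proof of Proposition \ref{prop:weak}}\label{app:weak}

It suffices to derive \eqref{eq:weighted}, which implies the full Axiom \ref{ax:M}. Densities exist as in Appendix \ref{app:main}. By \eqref{eq:equal}, two densities agree a.e.\ where their profiles agree.

Let $\delta(g,f)=\mathbf 1\{g\ne f\}$, and let $h_p$ now denote the density of $(\{p\},\delta)$. Then $h_p=h_{p'}$ a.e.\ outside $\{p,p'\}$. Fix $a\ne b$, and set $c=h_a$ outside $\{a\}$ and $c(a)=h_b(a)$. For every $p$ we then have $h_p=c$ a.e.\ outside $\{p\}$.

Let $(G,d)$ have profile $u$ and density $h$. Comparing $d$ with $2d$ gives $h=2h$, and so $h=0=cu$, a.e.\ on $\{u=0\}$. If $u\equiv0$ we are done. Otherwise choose $p$ with $u(p)>0$, so that $p\notin G$.

For rational $q>0$, let $d_q$ be the discrepancy that agrees with $d$ except that $d_q(p,\cdot)=q\delta(p,\cdot)$. Under $d_q$, the model $G$ still has profile $u$ and density $h$, while outside $\{p\}$ the model $\{p\}$ has profile $q$ and density $qc$. Monotonicity for the single discrepancy $d_q$ gives, a.e.\ outside $\{p\}$,
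\[
h\le qc\ \text{ where }u\le q,\qquad h\ge qc\ \text{ where }u\ge q.
\]
Letting $q$ approach $u$ from both sides shows that $h=cu$ a.e.\ on $\{u>0\}\setminus\{p\}$.

Finally, if $\mu(\{p\})>0$, take any $g\in G$. The pair $(\{g\},u(p)\delta)$ has the same profile as $(G,d)$ at $p$, so $h(p)=u(p)c(p)$. \qed

\end{document}
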